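\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\MTC}{\operatorname{MTC}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\msecat}{\operatorname{Msecat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\znil}{\operatorname{znil}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dcat}{\mathcal D}
\newcommand{\Alg}{\mathcal N}
\newcommand{\Ho}{\operatorname{Ho}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
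\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Nilpotent models and rational topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\znil(X)$ be the least $k$ such that the diagonal of $X$ has a
surjective commutative model in which every product of $k+1$ elements
of the kernel is zero. For every simply connected space of finite
rational type we prove $\TC_0(X)\le\znil(X)\le\TC_0(X)+1$. Under
Poincar\'e duality in dimension $n$ we prove $\TC_0(X)\equiv n\pmod2$,
so that $\znil(X)$ and $n$ determine $\TC_0(X)$. Without duality,
module topological complexity is given by the exact formula
$\MTC(X)=\znil(X\times S^3\times S^3)-2$. This follows from a product
theorem for rationally retractive maps, which also shows that rational
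cone length equals rational category for every product of two
rationally noncontractible spaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Making products vanish}

When can products that vanish up to homotopy be made to vanish on the
nose? For rational Lusternik--Schnirelmann category this question goes
back to Lemaire and Sigrist \cite{LS1981} and to F\'elix and Halperin
\cite{FH1982}. If a space $X$ has a commutative model whose augmentation
ideal has zero $(k+1)$st power, then $\cat_0(X)\le k$. Cornea identifies
the least such $k$ with the rational cone length $\cl_0(X)$, and proves
\[
 \cat_0(X)\le\cl_0(X)\le\cat_0(X)+1
\]
\cite{Cornea1994a,Cornea1994b}. The two invariants agree under
Poincar\'e duality \cite{CFL1998}. They do not agree in general: Dupont
constructs a space with $\cat_0=3$ and $\cl_0=4$ \cite{Dupont1999}.

\subsection{Models of the diagonal}

Topological complexity \cite{Farber2003} is the sectional category of
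the diagonal $\Delta\colon X\to X\times X$. All our invariants are
normalized to vanish on a point, and all spaces are simply connected
and of finite rational type. We write $\TC_0$, $\TC_0^M$ and $\MTC$ for
rational, monoidal rational and module topological complexity.

\begin{definition}\label{def:nil}
For a map $f$, let $\nil(f)$ be the least $k\ge0$ such that $f$ is
modelled by a surjection of commutative differential graded algebras
whose kernel $J$ satisfies $J^{k+1}=0$. It is infinite if there is no
such model. The \emph{zero-divisor nilpotency} of $X$ is
$\znil(X)=\nil(\Delta)$.
\end{definition}

A nilpotent kernel is the basic algebraic upper bound in the subject:
$\TC_0(X)\le\znil(X)$ \cite{FGKV2006,JMP2012}. For a formal space the
cohomology algebra is a model, and equality follows from the
zero-divisors cup-length bound \cite{LM2007}. For other spaces the
known descriptions of $\TC_0$ involve homotopy retractions of algebras
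\cite{CV2017}. Parent has recently shown that retractions of modules
suffice under Poincar\'e duality \cite{Parent}.

These descriptions do not provide a model in which the products are
zero. We construct such models, and show that their nilpotency always
recovers $\TC_0$ to within one. Under Poincar\'e duality it determines
$\TC_0$ exactly.

\subsection{The main results}

A map $f$ is \emph{rationally retractive} if $f_\Q$ has a left homotopy
inverse. Diagonals and inclusions of a base point are examples. We write
$\msecat(f)$, $\secat(f)$ and $\relcat(f)$ for the module sectional
category, sectional category and relative category of $f_\Q$.

\begin{theorem}[Nilpotent models]\label{thm:general}
For every rationally retractive map $f$,
\[
 \secat(f)\le\relcat(f)\le\nil(f)\le\secat(f)+1 .
\]
In particular, $\TC_0(X)\le\TC_0^M(X)\le\znil(X)\le\TC_0(X)+1$ for every
space $X$.
\end{theorem}

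Dupont's example, applied to the inclusion of a point, shows that the
constant one is needed in the first assertion. The next theorem removes
it for products.

\begin{theorem}[Products]\label{thm:product}
Let $f_1$ and $f_2$ be rationally retractive maps, neither of which is a
rational equivalence. Then
\[
 \nil(f_1\times f_2)\le\secat(f_1)+\relcat(f_2).
\]
\end{theorem}

Neither factor is assumed to have a model of optimal nilpotency. Two
exact formulas follow.

\begin{corollary}\label{cor:mtc}
If $\MTC(X)<\infty$, then $\MTC(X)=\znil(X\times S^3\times S^3)-2$.
\end{corollary}

\begin{corollary}\label{cor:cone}
If $X$ and $Y$ are rationally noncontractible and of finite rational
category, then
\[
 \cl_0(X\times Y)=\cat_0(X\times Y)=\cat_0(X)+\cat_0(Y).
\]
\end{corollary}

For closed manifolds no auxiliary factor is needed to read off
topological complexity. The dimension selects one of the two values
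allowed by Theorem~\ref{thm:general}.

\begin{theorem}[Poincar\'e duality]\label{thm:pd}
Suppose that $H^*(X;\Q)$ satisfies Poincar\'e duality in dimension $n$.
Then
\[
 \TC_0(X)\equiv n\pmod 2,
\]
and $\TC_0(X)$ is the largest integer of the same parity as $n$ that
does not exceed $\znil(X)$. If $X$ is rationally a product of two
noncontractible spaces, then $\TC_0(X)=\znil(X)$.
\end{theorem}

We do not settle Parent's question whether $\MTC(X)=\TC_0(X)$ for all
$X$, and we do not decide whether $\znil(X)=\TC_0(X)$ for all Poincar\'e
duality spaces.

\subsection{One ideal, one extra layer}

Let $\varphi\colon R\to A$ be a split Sullivan model of $f$, with kernel
$I$. A homotopy retraction of $R\to R/I^{k+1}$ yields a
quasi-isomorphism $R\to R'$ that sends $I$ into an ideal $N$ with
$N^{k+1}=0$. This ideal has the right nilpotency, but too much
cohomology. We recover $I$ as the homotopy fibre of a morphism out of
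$N$.

A homotopy fibre is built from polynomial forms on an interval. Inside
it lies a quasi-isomorphic subalgebra in which every term contains
either a factor coming from $N$ or the form $ds$. Since $ds^2=0$, the
nilpotency rises by at most one. This proves Theorem~\ref{thm:general}.

The extra layer can be saved when the morphism out of $N$ factors
through $N/N^k$. In that case the last power of $N$ and the correction
of its cohomology can be added in a single step. We show that this
factorization exists for products.

\subsection{Earlier work}

The upper bound by the nilpotency of a kernel is due to Fern\'andez
Su\'arez, Ghienne, Kahl and Vandembroucq \cite{FGKV2006}; see also
\cite{JMP2012,CGV2014}. We use the quotient criteria of Carrasquel-Vera
\cite{CV2017}, and Parent's relative-category criterion, conversion
theorem and duality theorem \cite{Parent}. They are stated in
Section~\ref{subsec:quoted}. The parity argument starts from the
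detection of $\MTC$ by the top cohomology class, which is due to
Carrasquel-Vera, Kahl and Vandembroucq \cite{CKV2016}.

For the inclusion of a point, Theorem~\ref{thm:general} is Cornea's
theorem. The idea of enlarging a space by a suspension and then removing
that suspension in one more step is due to Takens \cite{Takens1970}, who
also bounds the strong category of a product using the ordinary category
of one factor and the strong category of the other.
Section~\ref{sec:retraction} is an algebraic and relative form of his
construction. In Theorem~\ref{thm:product} neither factor contributes a
strong invariant. Doeraene and El Haouari develop the topological theory
of relative and strong relative category \cite{DEH2013}.

\subsection{Organization}

Section~\ref{sec:prelim} expresses $\nil(f)$ as a homotopy invariant of
the kernel ideal. Section~\ref{sec:fibres} bounds the nilpotency of a
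homotopy fibre. Sections~\ref{sec:retraction}, \ref{sec:products}
and~\ref{sec:parity} prove the three theorems.
Section~\ref{sec:examples} gives examples and open questions.

\section{The kernel as an algebra}\label{sec:prelim}

\subsection{Conventions}

We work over $\Q$ and follow \cite{FHT2001} for Sullivan models. The
commutative differential graded algebras (CDGAs) used in intermediate
constructions may be $\mathbb Z$-graded.
Lemma~\ref{lem:nil-nu} returns to connected, nonnegatively graded
models. The derived category of differential $R$-modules is $\Dcat(R)$.

Fix a simply connected minimal Sullivan algebra $A$. Let $\Alg_A$ be the
category of commutative differential graded $A$-algebras which are not
required to have a unit. Its morphisms need not preserve units when
these exist. The functor $J\mapsto A\oplus J$ identifies $\Alg_A$ with
the category of CDGAs under $A$ with an augmentation to $A$. It is a
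pointed model category, with quasi-isomorphisms as weak equivalences and
surjections as fibrations \cite{Hinich1997}.

Every CDGA morphism factors as a cell extension followed by a surjective
quasi-isomorphism. A cell extension of $B$ is semifree as a $B$-module,
so the pushout of a quasi-isomorphism along it is a quasi-isomorphism.
One consequence will be used repeatedly:
\begin{equation}\label{eq:strict}
 \parbox{.84\textwidth}{every morphism $J\to K$ in $\Ho\Alg_A$ is
 represented by an actual morphism with source $J$, after replacing $K$
 by a weakly equivalent object.}
\end{equation}
Indeed, represent it by $J\xleftarrow{\simeq}J_c\to K_c$ with the second
map a cell extension, and take the pushout.

Put $\Omega=\Lambda(s,ds)$, with $|s|=0$. The homotopy fibre of
$g\colon J\to K$ in $\Alg_A$ is
\[
 \Phi(g)=\{(x,\kappa)\in J\times(K\otimes\Omega):
             \kappa(0)=0,\ \kappa(1)=g(x)\}.
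\]
This construction is functorial for commutative squares. As a complex it
is naturally quasi-isomorphic to the shifted mapping cone of $g$. Its
weak equivalence class depends only on the isomorphism class of the
arrow $g$ in $\Ho\Alg_A$. If $g$ is surjective, then $x\mapsto(x,0)$ is
a quasi-isomorphism $\ker g\to\Phi(g)$.

\subsection{The quoted criteria}\label{subsec:quoted}

A rationally retractive map $f\colon X\to Y$ has a \emph{split minimal
model}
\[
 \varphi\colon R=A\otimes\Lambda W\longrightarrow A,\qquad
 \varphi|_A=\id,\qquad\varphi(W)=0,
\]
where $A$ and $R$ are minimal Sullivan models of $X$ and $Y$, and
$A\to R$ is a relative Sullivan algebra \cite[Lemma~2.7]{Parent}. Put
$I=\ker\varphi$, and write $\bar\varphi\colon R/I^m\to A$ for the map
induced by $\varphi$. For a diagonal, $\varphi$ is the multiplication
$A\otimes A\to A$.

One has $\msecat\le\secat\le\relcat$. For the diagonal these are $\MTC$,
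$\TC_0$ and $\TC_0^M$; see \cite[Theorem~12]{CGV2014} for the last
identification. For the inclusion of a point all three equal $\cat_0$
\cite[Corollary~3.3]{Parent}. Each of them vanishes exactly when $I$ is
acyclic, that is, when $f$ is a rational equivalence
\cite[Lemma~2.12]{Parent}.

\begin{theorem}[Carrasquel-Vera, Parent]\label{thm:criteria}
Let $k\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\msecat(f)\le k$ if and only if $I^{k+1}\to R$ is zero in
 $\Dcat(R)$, or equivalently $R\to R/I^{k+1}$ has a left inverse there.
\item $\secat(f)\le k$ if and only if a relative Sullivan model
 $R\to E\xrightarrow{\zeta}R/I^{k+1}$ admits a CDGA retraction
 $\rho\colon E\to R$.
\item $\relcat(f)\le k$ if and only if $I^{k+1}\to I$ is zero in
 $\Dcat(R)$. If this holds and $k\ge1$, then $E$ and $\rho$ in
 \textup{(ii)} can be chosen with $\varphi\rho=\bar\varphi\zeta$.
\item For $m\ge1$, every morphism $I^m\to A[i]$ in $\Dcat(R)$ restricts
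 to zero on $I^{m+1}$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are \cite[Theorem~3.3]{CV2017}, and (iii) is
\cite[Theorems~3.1 and~8.4]{Parent}. Part (iv) follows from
\cite[Proposition~7.6]{Parent}, which lifts $I^{m+1}\to I^m$ to a map of
semifree resolutions with all its coefficients in $I$.

We also use two numerical results. For rationally retractive maps of
finite module sectional category,
\begin{equation}\label{eq:additive}
 \msecat(f_1\times f_2)=\msecat(f_1)+\msecat(f_2)
\end{equation}
by \cite[Theorem~1]{CPV2018}. If $H^*(X;\Q)$ satisfies Poincar\'e
duality, then
\begin{equation}\label{eq:parent}
 \MTC(X)=\TC_0(X)=\TC_0^M(X)
\end{equation}
by \cite[Theorem~1.1]{Parent}.

\subsection{Nilpotency up to homotopy}

For $J\in\Alg_A$, let $\nu(J)$ be the least $k$ such that $J$ is weakly
equivalent to an object $G$ with $G^{k+1}=0$.

\begin{lemma}\label{lem:nil-nu}
For a rationally retractive map, $\relcat(f)\le\nil(f)=\nu(I)$. If this
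number is finite, it is realized by a connected, nonnegatively graded
model of the form $A\oplus G\to A$.
\end{lemma}

\begin{proof}
Let $\psi\colon B\to A'$ be a surjective model of $f$ whose kernel $J$
satisfies $J^{k+1}=0$. Since $R$ and $A$ are Sullivan algebras, there are
quasi-isomorphisms $\alpha\colon R\to B$ and $\beta\colon A\to A'$ with
$\psi\alpha\simeq\beta\varphi$. Lifting the homotopy through $\psi$, we
may assume that $\psi\alpha=\beta\varphi$. Then $\alpha$ restricts to a
quasi-isomorphism $I\to J$ of $R$-algebras, so $\nu(I)\le k$. This
quasi-isomorphism kills $I^{k+1}$. Hence $I^{k+1}\to I$ is zero in
$\Dcat(R)$, and $\relcat(f)\le k$.

Conversely, suppose that $I\simeq G$ in $\Alg_A$, with $G^{k+1}=0$.
Choose a complement $T$ to the cocycles in degree one of $G$. Let $G'$
be the sum of $T$ and all the components of $G$ of degree at least two.
Since $A$ is $\Q$ in degree zero and vanishes in degree one, $G'$ is a
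differential $A$-subalgebra of $G$. Its inclusion is a quasi-isomorphism
because $H^{\le1}(I)=0$. The object $I$ is cofibrant, so there is a
quasi-isomorphism $I\to G'$. Thus $A\oplus G'\to A$ is a model of $f$,
and its kernel has zero $(k+1)$st power.
\end{proof}

\section{Homotopy fibres of nilpotent algebras}\label{sec:fibres}

The target in the next proposition is arbitrary. In particular, it need
not be nilpotent.

\begin{proposition}[One extra layer]\label{prop:fibre}
If $F$ is the homotopy fibre of a morphism $J\to K$ in $\Ho\Alg_A$, then
$\nu(F)\le\nu(J)+1$.
\end{proposition}

\begin{proof}
Suppose that $k=\nu(J)$ is finite. By \eqref{eq:strict}, we may assume
that $J^{k+1}=0$ and that $F=\Phi(g)$ for an actual morphism
$g\colon J\to K$. Let $K_1=g(J)+g(J)K$ be the differential ideal
generated by its image. Then $K_1^{k+1}=0$. Put
\[
 G=\{(x,\kappa)\in\Phi(g):\kappa\in K_1\otimes\Omega+K\,ds\}.
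\]
This is a differential $A$-submodule. It is a subalgebra because $K_1$
is an ideal and $ds^2=0$.

\emph{Nilpotency.} Consider a product of $k+2$ elements of $G$. Its
first coordinate is zero. Expand its second coordinate. A term with two
factors in $K\,ds$ vanishes. Every other term has at least $k+1$ factors
in $K_1\otimes\Omega$, and vanishes as well. Hence $G^{k+2}=0$.

\emph{Cohomology.} The forms in $\Omega$ that vanish at both endpoints
decompose, as a complex, as $\Q\,ds\oplus\Omega'$. Here $\Omega'$ is the
acyclic complex spanned by the polynomials vanishing at $0$ and $1$ and
by their differentials. Both $G$ and $\Phi(g)$ project onto $J$, since
they contain $(x,g(x)s)$. The kernels of these projections are
\[
 K\,ds\oplus(K_1\otimes\Omega')
 \quad\text{and}\quad
 K\,ds\oplus(K\otimes\Omega').
\]
Their inclusion is a quasi-isomorphism, and therefore so is
$G\to\Phi(g)$.
\end{proof}

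The last power of a nilpotent algebra is itself attached by a homotopy
fibre. Two such steps can be merged if both morphisms are already
defined on the preceding quotient.

\begin{proposition}[Sharing the last layer]\label{prop:share}
Let $M\in\Alg_A$ satisfy $M^{k+1}=0$, with $k\ge1$. If a morphism
$q\colon M\to Q$ in $\Ho\Alg_A$ factors through $M\to M/M^k$, then its
homotopy fibre $F$ satisfies $\nu(F)\le k$.
\end{proposition}

\begin{proof}
Put $L=M^k$, and let $\widetilde M=M\oplus L[1]$ be the mapping cone of
the inclusion $L\to M$ of $A$-modules. Extend the product of $M$ by
declaring every product with a factor in $L[1]$ to be zero. The Leibniz
rule holds because $ML=0$. The projection $\widetilde M\to M/L$ is a
quasi-isomorphism of algebras, so $\nu(\widetilde M)\le k-1$.

Give $L[1]$ the zero product. The projection
$p\colon\widetilde M\to L[1]$ is then a surjection of algebras with
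kernel $M$. By the hypothesis and \eqref{eq:strict}, we may assume that
$q$ is the restriction of an actual morphism
$\widetilde q\colon\widetilde M\to Q$. There is an exact sequence of
complexes
\[
 0\longrightarrow\Phi(q)\longrightarrow
 \Phi\bigl((p,\widetilde q)\colon\widetilde M\to L[1]\times Q\bigr)
 \longrightarrow\Phi(\id_{L[1]})\longrightarrow0 .
\]
Its first map is multiplicative and its last term is acyclic. Thus $F$
is the homotopy fibre of a morphism out of $\widetilde M$.
Proposition~\ref{prop:fibre} gives $\nu(F)\le k$.
\end{proof}

\section{From a retraction to a nilpotent model}\label{sec:retraction}

We first use a retraction to place the image of $I$ inside a nilpotent
ideal. We then recover $I$ from that ideal.

\begin{lemma}\label{lem:envelope}
Suppose that $\secat(f)\le k$. There are a quasi-isomorphism of CDGAs
$j\colon R\to R'$ and a differential ideal $N\subset R'$ such that
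\[
 j(I)\subset N,\qquad N^{k+1}=0 .
\]
If $\relcat(f)\le k$ and $k\ge1$, they can be chosen together with a CDGA
morphism $\varphi'\colon R'\to A$ satisfying $\varphi'j=\varphi$ and
$\varphi'(N)=0$.
\end{lemma}

\begin{proof}
Take $E$, $\zeta$ and $\rho$ from Theorem~\ref{thm:criteria}(ii). Factor
$\rho$ as a cell extension $E\to E'$ followed by a quasi-isomorphism
$E'\to R$, and put
\[
 R'=E'\otimes_E(R/I^{k+1}).
\]
The map $E'\to R'$ is a quasi-isomorphism because $\zeta$ is one. The
map $R\to E'$ is a quasi-isomorphism because $\rho$ is a retraction. Let
$j$ be their composite. It is also the composite
$R\to R/I^{k+1}\to R'$. The ideal $N$ generated by the image of
$I/I^{k+1}$ has the required properties.

For the last assertion, choose $\rho$ with
$\varphi\rho=\bar\varphi\zeta$. The maps $E'\to R\to A$ and
$\bar\varphi$ then agree on $E$, and together they define $\varphi'$.
\end{proof}

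\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:nil-nu}, it remains to show that $\secat(f)\le k$
implies $\nu(I)\le k+1$. Take $j$ and $N$ from
Lemma~\ref{lem:envelope}, and put $U=R'/N$. The algebras $R'$ and $U$
are $A$-algebras through $j$. Since $j(I)\subset N$, the morphism
$R\to U$ factors as $R\xrightarrow{\varphi}A\to U$.

Regard all these algebras as objects of $\Alg_A$. We obtain morphisms
\[
 N\xrightarrow{\ \simeq\ }\Phi(R'\to U)
  \xleftarrow{\ \simeq\ }\Phi(R\to U)
  \xrightarrow{\ p\ }\Phi(A\to U),
\]
where $p(r,\kappa)=(\varphi(r),\kappa)$. The map $p$ is surjective, and
its kernel is the algebra $I$. Hence $I$ is the homotopy fibre of a
morphism out of $N$ in $\Ho\Alg_A$. Since $N^{k+1}=0$,
Proposition~\ref{prop:fibre} gives $\nu(I)\le k+1$.
\end{proof}

\section{Products}\label{sec:products}

\subsection{Removing the extra layer}

For a product, the last power of the nilpotent ideal involves both
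factors. The correction of the cohomology splits into two parts, each of
which kills the ideal of one factor. Both parts therefore vanish on the
last power.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Put $a=\secat(f_1)$ and $b=\relcat(f_2)$. Both are at least one, and we
may assume that they are finite. Let $\varphi_i\colon R_i\to A_i$ be
split minimal models. Choose $R_i\to R_i'$ and $N_i$ as in
Lemma~\ref{lem:envelope}, with
\[
 N_1^{a+1}=0,\qquad N_2^{b+1}=0,
\]
and put $U_i=R_i'/N_i$. For the second factor, the last assertion of that
lemma supplies an $A_2$-algebra morphism $\epsilon\colon U_2\to A_2$.

All tensor products below are over $\Q$. We work in $\Alg_A$ with
$A=A_1\otimes A_2$. The split minimal model of $f_1\times f_2$ is
$\varphi_1\otimes\varphi_2$; denote its kernel by $I$.

\emph{1. A natural splitting map.}
Given morphisms $C_i\to U_i$ of CDGAs under $A_i$, define
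\begin{align*}
 F(C_1,C_2)&=\Phi(C_1\otimes C_2\to U_1\otimes U_2),\\
 Q(C_1,C_2)&=\Phi(U_1\otimes C_2\to U_1\otimes U_2)
       \times\Phi(C_1\otimes A_2\to U_1\otimes A_2).
\end{align*}
There is a natural morphism $\alpha\colon F(C_1,C_2)\to Q(C_1,C_2)$. Its
first component is induced by $C_1\to U_1$. Its second is induced by
$\epsilon$ and by $C_2\to U_2\xrightarrow{\epsilon}A_2$. The morphisms
$R_i'\leftarrow R_i\to A_i$ lie over $U_i$, so they give a commutative
diagram
\begin{equation}\label{eq:product-diagram}
\begin{tikzcd}[column sep=2.6em]
 F(R_1',R_2')\arrow[d,"\alpha'"']
 &F(R_1,R_2)\arrow[l,"\simeq"']\arrow[r,"p"]\arrow[d]
 &F(A_1,A_2)\arrow[d,"\alpha_0"]\\
 Q(R_1',R_2')
 &Q(R_1,R_2)\arrow[l,"\simeq"']\arrow[r]
 &Q(A_1,A_2).
\end{tikzcd}
\end{equation}
As in the preceding section, $p$ is surjective with kernel $I$.

\emph{2. The map $\alpha_0$ is a quasi-isomorphism.}
Write $U_2=A_2\oplus\overline U_2$, where $\overline U_2=\ker\epsilon$.
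The mapping cone of $A_1\otimes A_2\to U_1\otimes U_2$ is then the direct
sum
\[
 \operatorname{cone}(A_1\otimes A_2\to U_1\otimes A_2)
 \ \oplus\ (U_1\otimes\overline U_2).
\]
On mapping cones, the second component of $\alpha_0$ is the projection
onto the first summand. The first component, followed by the
quasi-isomorphism
\[
 \operatorname{cone}(U_1\otimes A_2\to U_1\otimes U_2)
 \longrightarrow U_1\otimes\overline U_2,
\]
is the projection onto the second summand. This proves the claim.
Consequently $I$ is also the homotopy fibre of $\alpha_0p$.

\emph{3. The last power is killed.}
The kernel of $R_1'\otimes R_2'\to U_1\otimes U_2$ is
\[
 M=N_1\otimes R_2'+R_1'\otimes N_2,
\]
and $M\to F(R_1',R_2')$ is a quasi-isomorphism. Expanding powers gives
\[
 M^{a+b+1}=0,\qquad
 M^{a+b}\subset N_1^a\otimes N_2^b\subset N_1\otimes N_2 .
\]
The last inclusion uses $a,b\ge1$. On $M$, the two components of
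$\alpha'$ are given by the maps to $U_1\otimes R_2'$ and to
$R_1'\otimes A_2$, with zero path coordinates. Both kill
$N_1\otimes N_2$. Thus $\alpha'|_M$ factors through $M/M^{a+b}$.

By \eqref{eq:product-diagram}, the arrow $\alpha_0p$ is isomorphic in
$\Ho\Alg_A$ to $\alpha'|_M$ followed by the bottom row of that diagram.
Hence $I$ is the homotopy fibre of a morphism out of $M$ that factors
through $M/M^{a+b}$. Proposition~\ref{prop:share} gives $\nu(I)\le a+b$,
and Lemma~\ref{lem:nil-nu} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
For the inclusion of a point in a space $Z$, the invariant $\nil$ is the
least nilpotency of the augmentation ideal of a model of $Z$, by
Lemma~\ref{lem:nil-nu}. This equals $\cl_0(Z)$
\cite{Cornea1994a,Cornea1994b}. Formula~\eqref{eq:additive} and
Theorems~\ref{thm:general} and~\ref{thm:product} now give
\[
 \cat_0(X)+\cat_0(Y)=\cat_0(X\times Y)\le\cl_0(X\times Y)
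 \le\cat_0(X)+\cat_0(Y).\qedhere
\]
\end{proof}

\subsection{The module invariant}

The two spheres in Corollary~\ref{cor:mtc} have different roles. The
first turns a module retraction into an algebra retraction, by the
exponent shift of \cite{Parent}. The second makes
Theorem~\ref{thm:product} available.

\begin{lemma}\label{lem:sphere}
For every space $X$, one has $\TC_0^M(X\times S^3)\le\MTC(X)+1$.
\end{lemma}

\begin{proof}
Suppose that $q=\MTC(X)$ is finite. Let $\varphi\colon R\to A$ model the
diagonal of $X$, and let $\rho\colon R/I^{q+1}\to R$ be a left inverse of
the projection in $\Dcat(R)$. The difference $\varphi\rho-\bar\varphi$
vanishes on $R$, so it factors through the connecting morphism
$R/I^{q+1}\to I^{q+1}[1]$. Theorem~\ref{thm:criteria}(iv) shows that
\begin{equation}\label{eq:shift}
 \bigl(R/I^{q+2}\to R/I^{q+1}\xrightarrow{\ \varphi\rho\ }A\bigr)
 =\bar\varphi .
\end{equation}

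The diagonal of $X\times S^3$ is modelled by
\[
 \psi\colon S=R\otimes\Lambda(y,\bar y)\longrightarrow A\otimes\Lambda y,
 \qquad \psi(\bar y)=0,
\]
with kernel $J=(I,\bar y)$. Since $\bar y^2=0$, we have
$J^{q+2}\subset I^{q+1}\otimes\Lambda(y,\bar y)$. The composite
\[
 \sigma\colon S/J^{q+2}\longrightarrow
 (R/I^{q+1})\otimes\Lambda(y,\bar y)\xrightarrow{\ \rho\otimes1\ }S
\]
is a left inverse of $S\to S/J^{q+2}$ in $\Dcat(S)$. After setting
$\bar y=0$, its first arrow factors through
$(R/I^{q+2})\otimes\Lambda y$. By \eqref{eq:shift}, $\psi\sigma$ is
therefore the canonical map $S/J^{q+2}\to S/J$.

It follows that $\sigma$ induces a morphism $\lambda\colon J/J^{q+2}\to J$
on the fibres of the maps to $S/J$. The composite
$J\to J/J^{q+2}\xrightarrow{\lambda}J$ commutes with the inclusion into
$S$. This inclusion is injective in cohomology, so the composite is a
quasi-isomorphism. Hence $J^{q+2}\to J$ is zero in $\Dcat(S)$, and
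Theorem~\ref{thm:criteria}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mtc}]
We have $\MTC(S^3)=\TC_0^M(S^3)=1$. Formula~\eqref{eq:additive},
Theorems~\ref{thm:general} and~\ref{thm:product}, and
Lemma~\ref{lem:sphere} give
\[
 \MTC(X)+2\le\znil(X\times S^3\times S^3)
 \le\TC_0(X\times S^3)+1\le\MTC(X)+2 .\qedhere
\]
\end{proof}

\section{Poincar\'e duality and parity}\label{sec:parity}

The interchange of the two factors of $X\times X$ acts by a sign on the
top cohomology class. It also acts by a sign on each layer of the
filtration by powers of the kernel. Comparing these signs gives the
parity of $\TC_0$.

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
Let $A=(\Lambda V,d)$ be the minimal model of $X$. Put $R=A\otimes A$,
let $I$ be the kernel of multiplication, and set $I^0=R$. By
\eqref{eq:parent}, the number $t=\TC_0(X)$ equals $\MTC(X)$.

\emph{1. The top class.}
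Choose a cochain map $e\colon R\to\Q[-2n]$ that is nonzero on
$H^{2n}(R)$. Poincar\'e duality says that $r\mapsto e(r\,\cdot\,)$ is a
quasi-isomorphism of $R$-modules from $R$ to the shifted linear dual
$R^\vee[-2n]$. Thus, naturally in the $R$-module $P$,
\[
 \Hom_{\Dcat(R)}(P,R)\cong H^{2n}(P)^\vee .
\]
The inclusion $I^m\to R$ is consequently zero in $\Dcat(R)$ exactly when
it is zero on $H^{2n}$. This holds for $m>n$, because $I^m$ vanishes
below degree $2m$. By Theorem~\ref{thm:criteria}(i), $t$ is finite, and a
generator $\omega$ of $H^{2n}(R)$ has a representative $z\in I^t$ but
none in $I^{t+1}$.

\emph{2. The two signs.}
Let $\tau$ be the involution $a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$
of $R$. It is the identity on $R/I$, and it negates the generators
$1\otimes v-v\otimes1$ of the ideal $I$. It therefore acts on
$I^t/I^{t+1}$ by $(-1)^t$. On
$H^{2n}(R)=H^n(A)\otimes H^n(A)$ it acts by $(-1)^n$. The cocycle
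$z-(-1)^t\tau z$ lies in $I^{t+1}$ and represents
$(1-(-1)^{t+n})\,\omega$. This class must be zero, so $t\equiv n\pmod2$.

\emph{3. Nilpotency.}
Theorem~\ref{thm:general} gives $\znil(X)\in\{t,t+1\}$. In either case
$t$ is the largest integer congruent to $n$ modulo two that does not
exceed $\znil(X)$.

Finally, suppose that $X$ is rationally $X_1\times X_2$, with neither
factor rationally contractible. Both factors have finite-dimensional
cohomology. The socle of a tensor product of connected finite-dimensional
algebras is the tensor product of their socles, so both factors satisfy
Poincar\'e duality. Theorem~\ref{thm:product}, \eqref{eq:parent} and
\eqref{eq:additive} yield
\[
 \znil(X)\le\TC_0(X_1)+\TC_0^M(X_2)=\MTC(X_1)+\MTC(X_2)=t .\qedhere
\]
\end{proof}

\section{Consequences and examples}\label{sec:examples}

\subsection{Odd dimensions}

The general bound $\TC_0\le2\cat_0$ is never attained by a simply
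connected closed manifold of odd dimension.

\begin{corollary}\label{cor:odd}
If $H^*(X;\Q)$ satisfies Poincar\'e duality in an odd dimension, then
$\TC_0(X)\le2\cat_0(X)-1$.
\end{corollary}

\begin{proof}
We have $\TC_0(X)\le\cat_0(X\times X)=2\cat_0(X)$, and $\TC_0(X)$ is odd.
\end{proof}

\begin{example}[A nonformal space]
Let $E$ be the seven-dimensional Poincar\'e duality space with model
\[
 \Lambda(x_2,y_2,a_3,b_3,c_3),\qquad da=x^2,\quad db=xy,\quad dc=y^2 .
\]
It has $\cat_0(E)=3$ and $\TC_0(E)=5$, while its cohomological
zero-divisors cup-length is three \cite[Example~5.1]{Parent}. It thus
attains the bound of Corollary~\ref{cor:odd}. A smaller model is
$B=\Q[x,y]/(x^2,y^2)\otimes\Lambda b$, with $db=xy$. The kernel of
$B\otimes B\to B$ is generated by the three differences
$\bar x,\bar y,\bar b$, and $\bar x^3=\bar y^3=\bar b^2=0$. Its sixth
power vanishes, so $\znil(E)=5$.
\end{example}

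\subsection{Cone length of products}

\begin{example}
Let $D$ be Dupont's space, with $\cat_0(D)=3$ and $\cl_0(D)=4$.
Corollary~\ref{cor:cone} gives $\cl_0(D^m)=3m$ for every $m\ge2$. In
particular, $D\times D$ has a model in which all products of seven
elements of the augmentation ideal vanish. No tensor product of two
models of $D$ has this property, since each such tensor product contains
a nonzero product of eight such elements.
\end{example}

\subsection{What remains open}

\begin{enumerate}[label=\textup{(\arabic*)},itemsep=3pt]
\item Is $\znil(X)=\TC_0(X)$ for every Poincar\'e duality space? This
 would be the exact counterpart of the theorem of Cornea, F\'elix and
 Lemaire. By Theorem~\ref{thm:pd}, it is equivalent to asking that
 $\znil(X)$ have the parity of the dimension.
\item Does one sphere suffice in Corollary~\ref{cor:mtc}? The results
 above give
 \[
  \MTC(X)+1\le\znil(X\times S^3)\le\TC_0(X)+1,
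 \]
 so the answer is positive whenever $\MTC(X)=\TC_0(X)$.
\end{enumerate}

\end{document}
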